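\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\bC}{\mathbf C}
\newcommand{\bR}{\mathbf R}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cV}{\mathcal V}
\newcommand{\tX}{\widetilde X}
\newcommand{\tE}{\widetilde E}
\newcommand{\tx}{\tilde x}
\newcommand{\U}{\mathrm U}
\newcommand{\dbar}{\overline\partial}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
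\newtheorem{definition}[thm]{Definition}

\begin{document}
\title{Higgs bundles twisted by a line bundle of infinite order and the fundamental group of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Prada and Ramanan proved that polystable Higgs bundles with vanishing Chern classes, twisted by a line bundle of finite order, are the representations of a twisted form of the pro-reductive completion of the fundamental group. They conjectured the same for unitary flat line bundles of infinite order. We prove that their equivalence extends to such a line bundle if and only if it does not come, on any finite \'etale cover, from a curve of genus at least two. In particular the conjecture fails on every such curve. We also describe the category and its Tannaka group in terms of the fundamental group, with no condition on the line bundle of infinite order.
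\end{abstract}

\section*{Introduction}

Let $(X,\omega)$ be a compact connected K\"ahler manifold with fundamental group $\pi$, and let $L$ be the holomorphic line bundle defined by a character $\chi:\pi\to\U(1)$. An \emph{$L$-twisted Higgs bundle} is a holomorphic vector bundle $E$ with a field $\theta\in H^0(\End E\otimes L\otimes\Omega^1)$ such that $\theta\wedge\theta=0$. Those which are polystable and have
\[
c_1(E).[\omega]^{\dim X-1}=0,\qquad \mathrm{ch}_2(E).[\omega]^{\dim X-2}=0
\]
form a Tannakian category $\cH_L$. When $L$ is trivial, the work of Hitchin, Donaldson, Corlette and Simpson \cite{H,D,C1,Si1,Si2} identifies its Tannaka group with the pro-reductive completion $G$ of $\pi$, and rescaling of Higgs fields makes $\bC^*$ act on $G$. Garc\'{\i}a-Prada and Ramanan \cite{GR} used this action and $\chi$ to alter the multiplication of $G$, obtaining a group $G_\chi$. They proved that $\cH_L$ is the category of representations of $G_\chi$ when $\chi$ has finite order, and conjectured that this holds for every $\chi$. The later work on twisted Higgs bundles known to us, for instance \cite{AG,GGN}, concerns metrics, moduli and spectral data, and leaves this question open.

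Here we settle the case of infinite order. The representations of $G_\chi$ turn out to be exactly the objects of $\cH_L$ fixed by $\bC^*$. We prove that these exhaust $\cH_L$ if and only if $H^1(\pi',\bC_\chi)=0$ for all subgroups $\pi'$ of finite index, or equivalently, if $L$ does not come from a curve of genus at least two on any finite \'etale cover (Theorem \ref{main1}). So the conjectured equivalence fails for every $L$ of infinite order on such a curve, but holds for a very general $L\in\Pic^0(X)$ when the Albanese image of $X$ has dimension at least two. We then give a description valid for every $\chi$ of infinite order (Theorem \ref{main2}). It uses cocycles of $\pi$ over its action on the circle by the rotations $\chi(\gamma)$. As in \cite{GR}, the complex structure enters only through a circle action. We do not consider line bundles of degree zero which are not flat, for which $G_\chi$ is not defined.

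Several ideas come from elsewhere. The monodromy of an ordinary harmonic bundle is treated as a representation in a loop group by Daniel \cite{Da}. Harmonic maps for cocycles appear in Corlette and Zimmer \cite{CZ}, and Lemma \ref{measure} is an averaged form of Corlette's reductivity argument \cite{C1}. On curves, Schulz \cite{Sc} extracted non-nilpotent ``secondary'' Higgs fields from families of flat connections, and Dimakis and Schulz \cite{DS} related them to the boundedness of traces. Section \ref{large} uses this idea, with a construction based on the saturated lattices of G\'erard and Levelt \cite{GL}.

\section{Twisted Higgs bundles}

Fix $x\in X$ and a point $\tx$ above it in the universal cover $\tX$, on which $\pi=\pi_1(X,x)$ acts on the left. Put
\[
N=\ker\chi,\qquad \Gamma=\chi(\pi),\qquad Y=\tX/N .
\]
Sections of $L$ are functions $s$ on $\tX$ with $\gamma^*s=\chi(\gamma)s$. Recall that a unitary flat line bundle with a non-zero holomorphic section has trivial character. Finite \'etale covers are taken to be connected, and carry the pull-backs of $\omega$ and $L$. In this section $\chi$ is arbitrary. Afterwards it has infinite order.

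\subsection{Twisted Higgs bundles and flat connections}

By the Hitchin--Kobayashi correspondence (\cite{AG}, \cite[Theorem 1.1]{GR}), a twisted Higgs bundle of degree zero is polystable if and only if it has a Hermitian metric $h$ with
\begin{equation}\label{hit}
\Lambda(F_h+[\theta,\theta^*])=0 .
\end{equation}
Let $\nabla=\partial_h+\dbar_E$ be the Chern connection. On the pull-back $\tE$ of $E$ to $\tX$, the field $\theta$ becomes an ordinary Higgs field $\varphi$ with $\gamma^*\varphi=\chi(\gamma)\varphi$. Hence the connections
\[
D_t=\nabla+t\varphi+t^{-1}\varphi^*\qquad(t\in\bC^*)
\]
satisfy $\gamma^*D_t=D_{\chi(\gamma)t}$.

\begin{lemma}\label{flat}
If $h$ solves (\ref{hit}), then $(E,\theta)$ lies in $\cH_L$ if and only if all the $D_t$ are flat.
\end{lemma}

\begin{proof}
On a curve (\ref{hit}) is flatness. Otherwise, for $|t|=1$, the pointwise computation of \cite[Proposition 3.4]{Si1} shows that $\tr(D_t^2\wedge D_t^2)\wedge\omega^{\dim X-2}$ has a fixed sign and vanishes only where $D_t^2=0$. The average over $t\in\U(1)$ of the Chern--Simons form of $(\nabla,D_t)$ descends to $X$. By Stokes' theorem, $\mathrm{ch}_2(E).[\omega]^{\dim X-2}=0$ if and only if $D_t^2=0$ for all $|t|=1$. Finally, $D_t^2$ is holomorphic in $t$.
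\end{proof}

The Bochner formula is local, so it shows as in \cite[\S1]{Si2} that morphisms in $\cH_L$ are $\nabla$-parallel and commute with $\theta^*$. In particular $D_t$ does not depend on $h$. A parallel subbundle preserved by $\theta$ and $\theta^*$ is a direct summand in $\cH_L$. The category is semisimple and its simple objects are the stable ones. By Lemma \ref{flat}, pull-back and direct image along finite \'etale covers preserve it. We write $T$ for its Tannaka group with respect to the fibre functor $E\mapsto E_x$ (see \cite[\S1.2]{GR}).

\subsection{Monodromy}

Let $\rho_t(\gamma)\in\GL(E_x)$ be the parallel transport of $D_t$ from $\gamma\tx$ to $\tx$. We call $\rho$ the \emph{monodromy} of $(E,\theta)$. It is holomorphic in $t$ and satisfies
\begin{equation}\label{cocycle}
\rho_t(\gamma\gamma')=\rho_t(\gamma)\,\rho_{\chi(\gamma)t}(\gamma').
\end{equation}
So each $\rho_t$ restricts to a representation of $N=\pi_1(Y)$, and
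\begin{equation}\label{conj}
\rho_t(\gamma n\gamma^{-1})=\rho_t(\gamma)\,\rho_{\chi(\gamma)t}(n)\,\rho_t(\gamma)^{-1}\qquad(n\in N).
\end{equation}
The connection adjoint to $D_t$ with respect to $h$ is $D_{-1/\bar t}$, whence
\begin{equation}\label{real}
\tr\rho_{-1/\bar t}(n)=\overline{\tr\rho_t(n^{-1})}\qquad(n\in N).
\end{equation}
For $|\lambda|=1$, the monodromy of $(E,\lambda\theta)$ is $t\mapsto\rho_{\lambda t}$.

Monodromy is compatible with morphisms and tensor products. The maps $\rho_1(\gamma)$ therefore define an element $\iota(\gamma)\in T$. The map $\iota:\pi\to T$ is a homomorphism on $N$.

\subsection{Graded objects}

Call an object of $\cH_L$ \emph{graded} if it admits a holomorphic decomposition $E=\bigoplus_{j\in\bZ}E^j$ with $\theta(E^j)\subset E^{j+1}\otimes L\otimes\Omega^1$. The decomposition is not part of the data. If $w(\lambda)$ acts by $\lambda^j$ on $E^j$, then $w(\lambda)$ is an isomorphism from $(E,\theta)$ to $(E,\lambda\theta)$. The field of a graded object is nilpotent.

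\begin{lemma}\label{graded}
{\rm(a)} If $(E,\theta)\cong(E,\lambda\theta)$ for some $\lambda$ of infinite order, then $(E,\theta)$ is graded.

{\rm(b)} Direct summands of graded objects are graded. So is any object whose pull-back to a finite \'etale cover is graded.

{\rm(c)} A graded object has a grading which is orthogonal for a solution of (\ref{hit}).
\end{lemma}

\begin{proof}
(a) We argue as in \cite[Lemma 4.1]{Si2}. The isomorphism has constant eigenvalues, and $\theta$ maps its generalised $a$-eigenbundle to its generalised $\lambda a$-eigenbundle.

(b) Some power of $\lambda$ fixes each of the finitely many classes of stable summands, so (a) applies to them. If $\nu$ is the cover, $E$ is a summand of the graded object $\nu_*\nu^*E$.

(c) By (b) we may assume that $E$ is stable, so that $h$ is unique up to a constant. For $|\lambda|=1$ the metric $w(\lambda)^*h$ is a solution with the same determinant as $h$. Hence $w(\lambda)$ is unitary.
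\end{proof}

\section{Twisted representations}

\subsection{Twisted representations and harmonic metrics}

A \emph{twisted representation} of $\pi$ on a finite-dimensional space $V$ is a family $\rho_t(\gamma)\in\GL(V)$, continuous in $t\in\U(1)$, which satisfies (\ref{cocycle}). A morphism from $\rho$ to $\rho'$ is a continuous family of linear maps $f_t$ with $f_t\rho_t(\gamma)=\rho'_t(\gamma)f_{\chi(\gamma)t}$. The following substitute for semisimplicity involves only $\pi$ and $\chi$.

\begin{definition}
A twisted representation is \emph{elementary} if $\rho_t|_N$ is irreducible for every $t$, and $\log|\det\rho_t(\gamma)|$ is a trigonometric polynomial in $t$ for every $\gamma$. It is \emph{admissible} if its restriction to some subgroup $\pi'\supset N$ of finite index is isomorphic to a direct sum of elementary twisted representations of $\pi'$.
\end{definition}

Given $\rho$, let $\pi$ act on the bundle $\cV=\tX\times\U(1)\times V$ by
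\[
\gamma\cdot(y,\chi(\gamma)t,v)=(\gamma y,t,\rho_t(\gamma)v).
\]
This preserves the trivial connection $D$ along $\tX$. Metrics and forms will be smooth along $\tX$, with all derivatives continuous in $(y,t)$. The average over $t$ of an invariant family of forms descends to $X$, so Stokes' theorem is available for such families.

An invariant metric on $\cV$ decomposes $D$ as $\nabla+\Psi$, with $\nabla$ unitary and $\Psi$ self-adjoint. It is \emph{harmonic} if $\nabla^*\Psi=0$ for every $t$.

\begin{lemma}\label{parallel}
A morphism between twisted representations with harmonic metrics intertwines $\nabla$ and $\Psi$. In particular, $\nabla$ and $\Psi$ do not depend on the harmonic metric.
\end{lemma}

\begin{proof}
If $\nabla^*\Psi=0$ and $Ds=0$, then $d|s|^2=-2\langle\Psi s,s\rangle$, and so
\begin{equation}\label{bochner}
\Delta|s|^2=4|\Psi s|^2\qquad(\Delta=\operatorname{div}\operatorname{grad}).
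\end{equation}
Apply this to the invariant flat section of $\Hom(\cV,\cV')$ given by the morphism, and integrate. We get $\Psi s=0$, hence $\nabla s=0$.
\end{proof}

\begin{prop}\label{exist}
Every admissible twisted representation has a harmonic metric.
\end{prop}

\begin{proof}
Suppose $\rho|_{\pi'}$ has a harmonic metric. By Lemma \ref{parallel} its translates under $\pi/\pi'$ define the same $\nabla$ and $\Psi$, so their sum is a harmonic metric for $\rho$. We may thus assume that $\rho$ is elementary.

The space of metrics on $V$ is $\bR\times Q$, where $Q$ is the non-positively curved symmetric space of metrics up to scale, and $A\in\GL(V)$ translates $\bR$ by $\log|\det A|$. We need harmonic maps $h_t$ from $\tX$ to each factor with
\begin{equation}\label{equiv}
h_t(\gamma y)=\rho_t(\gamma)\,h_{\chi(\gamma)t}(y).
\end{equation}

\emph{Step 1: the factor $\bR$.} Write $\log|\det\rho_t(\gamma)|=\sum_kt^kb_k(\gamma)$. Each $b_k$ is a cocycle with values in $\bC_{\chi^k}$, and only finitely many are non-zero since $\pi$ is finitely generated. Hodge theory in $L^k$ gives a harmonic function $u_k$ on $\tX$ with $\gamma^*u_k=\chi(\gamma)^ku_k+b_k(\gamma)$. We take $\re\sum_kt^ku_k$.

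\emph{Step 2: an estimate for the factor $Q$.} A partition of unity gives maps $h^0_t:\tX\to Q$ satisfying (\ref{equiv}). By compactness their differentials and tension fields are uniformly bounded. Fix $t$ and a compact connected domain $\Omega\subset Y$ with smooth boundary. The equivariant Dirichlet problem for harmonic maps to $Q$ is solvable \cite{Ha,C2}. So there is a $\rho_t|_N$-equivariant Lipschitz map $h:\tX\to Q$ which is harmonic over $\Omega$ and equal to $h^0_t$ elsewhere. Put $\delta=\dist(h,h^0_t)$ and $m=\max\delta$. We claim that $m\le c$, where $c$ denotes various constants independent of $t$ and $\Omega$.

Replacing $h$ by $\rho_t(\gamma)^{-1}h\circ\gamma$ changes $t$ to $\chi(\gamma)t$ and translates $\Omega$. We may therefore assume that $m$ is attained in a fixed compact subset of $\tX$. On $Q\times Q$ the distance is convex, and the Hessian of its square at $(\xi,\xi')$ is at least $2(|\xi|-|\xi'|)^2$ (see \cite{SY}). Therefore
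\[
\Delta\delta\ge-c,\qquad \Delta\delta^2\ge|dh|^2-c(1+\delta).
\]
These hold weakly on all of $\tX$, since $\delta\ge0$ vanishes along the boundary and outside the domain.

Apply the weak Harnack inequality \cite[Theorem 8.18]{GT}, along chains of balls, to the function $m-\delta\ge0$, which has a zero. It gives $\int(m-\delta)\le c$ over any fixed compact set. For a fixed cut-off function $\eta\ge 0$ we deduce
\begin{equation}\label{energy}
\int\eta|dh|^2\le\int(\delta^2-m^2)\Delta\eta+c(1+m)\le c(1+m).
\end{equation}

By Burnside's theorem and compactness of $\U(1)$, there is a finite set $S\subset N$ such that $\rho_t(S)$ spans $\End V$ for all $t$. Fix a metric $o$ on $V$, and let $k$ be another, with extreme eigenvalues $k_+\ge k_-$ relative to $o$. There is an operator of $o$-norm $1$ and $k$-norm $(k_+/k_-)^{1/2}$. It is a combination of the $\rho_t(n)$, $n\in S$, with bounded coefficients. So $(k_+/k_-)^{1/2}\le c\max_{n\in S}\|\rho_t(n)\|_k$. As the determinants are bounded, this gives, in $Q$,
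\[
\dist(k,o)\le c\Big(1+\sum_{n\in S}\dist(k,\rho_t(n)k)\Big).
\]

Put $k=h(y)$, so that $\rho_t(n)k=h(ny)$, and integrate over a small fixed ball $U\subset\tX$. Using an isotopy from the inclusion of $U$ to $n|_U$, we bound $\int_U\dist(h(y),h(ny))$ by $c\int|dh|$ over a fixed compact set. With (\ref{energy}) this yields
\[
m\operatorname{vol}(U)-c\le\int_U\delta\le c\sqrt{1+m},
\]
and the claim follows.

\emph{Step 3: passage to the limit.} Harmonic maps to $Q$ with locally bounded images have locally bounded derivatives of all orders, by \cite{Ch} and elliptic regularity. Letting $\Omega$ exhaust $Y$, we obtain for each $t$ a $\rho_t|_N$-equivariant harmonic map $h_t$ with $\dist(h_t,h_t^0)\le c$.

Let $h'_t$ be another such map at bounded distance from $h^0_t$. Regard both as metrics, with the determinant found in Step 1. The function $\tr(h_t^{-1}h_t')$ is bounded. It is at least $\dim V$, with equality only where the metrics agree. Translate a maximising sequence into a compact set as in Step 2, and pass to a limit. We get harmonic metrics $h,h'$, equivariant for some $\rho_{t'}|_N$, for which $\tr(h^{-1}h')$ attains the same supremum as a maximum.

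This function is the squared norm of the identity from $(V,h)$ to $(V,h')$. By (\ref{bochner}) and the maximum principle, $h$ and $h'$ define the same $\nabla$ and $\Psi$. Then $h^{-1}h'$ is flat, so it is scalar by Schur's lemma, and hence is the identity. The supremum is thus $\dim V$, and $h'_t=h_t$. This uniqueness gives (\ref{equiv}). Together with the derivative bounds, it also gives continuity in $t$ of $h_t$ and its derivatives.
\end{proof}

\subsection{The circle action}

Let $\rho$ be admissible, and put $\phi=\Psi^{1,0}$. The Siu--Sampson argument, as given in \cite[Lemma 1.1]{Si2}, consists of pointwise identities and an application of Stokes' theorem. After averaging over $t$ it applies to $\cV$, and gives
\[
d^\nabla\phi=0,\qquad\phi\wedge\phi=0,\qquad\nabla^2+[\phi,\phi^*]=0 .
\]
So for $\lambda\in\U(1)$ the connection $D^\lambda=\nabla+\lambda\phi+\bar\lambda\phi^*$ is flat, and the same metric is harmonic for it. Its monodromy is a twisted representation $\rho^\lambda$ on $V$. Explicitly, $\rho^\lambda_t(\gamma)$ moves a vector over $(\tx,\chi(\gamma)t)$ by $\gamma$, and then transports it to $(\tx,t)$ by $D^\lambda$. By Lemma \ref{parallel}, $\rho^\lambda$ does not depend on the metric. For a semisimple representation of $\pi$, regarded as constant in $t$, this is Simpson's circle action.

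\section{Main theorems}

\subsection{The twisted group}

We recall the construction of \cite[\S3]{GR}. Each $\lambda\in\bC^*$ acts on $G$ by an automorphism $g\mapsto g^\lambda$. If a representation $\sigma$ of $G$ corresponds to the Higgs bundle $(V,\phi)$, then $g\mapsto\sigma(g^\lambda)$ corresponds to $(V,\lambda\phi)$. The character $\chi$ extends to $\chi:G\to\bC^*$ with $\chi(g^\lambda)=\chi(g)$. The group $G_\chi$ is the set $G$ with the product
\[
g*g'=g\,(g')^{\chi(g)^{-1}} .
\]
The kernel $K$ of $\chi$ is a normal subgroup of both $G$ and $G_\chi$, and there is a natural homomorphism $N\to K$. Since $\Gamma$ is infinite, $\chi:G\to\bC^*$ is onto.

Let $\Rep(G_\chi)$ be the category of homomorphisms $G_\chi\to\GL(V)$ which are regular maps on $G$. In the finite order case these are the algebraic representations, and the equivalence of \cite{GR} is obtained by extending $\rho_1|_N$ first to $K$ and then to $G_\chi$. The conjecture of \cite{GR} is accordingly statement (i) below.

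\subsection{Statement of the theorems}

\begin{thm}\label{main1}
Let $\chi$ have infinite order. Monodromy defines a tensor equivalence between the full subcategory of graded objects of $\cH_L$ and $\Rep(G_\chi)$. Moreover, the following are equivalent.
\begin{itemize}
\item[\rm(i)] There is a tensor equivalence $\cH_L\to\Rep(G_\chi)$ which sends each object to a representation whose restriction to $N$ is isomorphic to $\rho_1|_N$.
\item[\rm(ii)] For every object of $\cH_L$, the representation $\rho_1|_N$ extends to the abstract group $K$.
\item[\rm(iii)] Every object of $\cH_L$ is graded.
\item[\rm(iv)] $H^1(\pi',\bC_\chi)=0$ for every subgroup $\pi'\subset\pi$ of finite index.
\item[\rm(v)] There is no finite \'etale cover $X'$ of $X$, with a surjective holomorphic map $f$ to a curve of genus at least two, on which $L$ becomes $f^*L_0$ with $\deg L_0=0$.
\end{itemize}
\end{thm}

By (ii), a failure of the conjecture cannot be repaired by allowing representations of $G_\chi$ which are not regular. On a curve of genus at least two, $(\cO,\alpha)$ is a counterexample for any non-zero $\alpha\in H^0(L\otimes\Omega^1)$.

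On the other hand, suppose that the Albanese image of $X$ has dimension at least two. Then maps to curves define proper subtori of $\Pic^0(X)$, of which there are countably many. By Lemma \ref{descent} below, (v) holds for a very general $L\in\Pic^0(X)$.

The second theorem holds whether or not these conditions do. Let $\cR_\chi$ be the category of admissible twisted representations satisfying
\begin{equation}\label{fixed}
\rho^\lambda_t=\rho_{\lambda t}\qquad\mbox{for all }\lambda,t\in\U(1),
\end{equation}
with the morphisms that do not depend on $t$. Condition (\ref{fixed}) is the counterpart of the condition $\gamma\cdot[\rho]=[\rho]^\gamma$ of \cite{GR}.

\begin{thm}\label{main2}
Let $\chi$ have infinite order. Monodromy is an equivalence $\cH_L\to\cR_\chi$, compatible with tensor products and fibre functors. The Tannaka group $T$ is the Zariski closure of the image of
\[
\iota:\pi\longrightarrow\prod_{(V,\rho)\in\cR_\chi}\GL(V),\qquad \gamma\longmapsto(\rho_1(\gamma))_\rho .
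\]
If $\overline N$ is the Zariski closure of $\iota(N)$ and $\widehat\Gamma$ is the abstract group $\Hom(\Gamma,\U(1))$, there is an exact sequence
\[
1\longrightarrow\overline N\longrightarrow T\longrightarrow\Hom(\widehat\Gamma,\bC^*)\longrightarrow1 .
\]
\end{thm}

\section{Proof of the main theorems}

We first show that the monodromy on $Y$ determines a stable object up to a unitary character. This leads to Theorem \ref{main2}, and reduces gradedness to the constancy of $\tr\rho_t(n)$ in $t$. We then determine the representations of $G_\chi$. Finally we study the traces as $t\to\infty$.

\subsection{Twisted Higgs bundles and representations of $\pi_1(Y)$}

Let $(E,\theta)\in\cH_L$ and let $\mathrm{Gr}$ be a Grassmannian of $E_x$. The group $\pi$ acts on $\U(1)\times\mathrm{Gr}$ by $\gamma\cdot(\chi(\gamma)t,W)=(t,\rho_t(\gamma)W)$.

\begin{lemma}\label{measure}
Let $(t,W)$ lie in the support of an invariant probability measure. Then the orthogonal projection $P$ onto the $D_t$-flat subbundle of $\tE$ with fibre $W$ at $\tx$ is $\nabla$-parallel and commutes with $\varphi$ and $\varphi^*$.
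\end{lemma}

\begin{proof}
For any $(t,W)$ put $\Psi=t\varphi+\bar t\varphi^*$. The K\"ahler identities give $\nabla^*\Psi=0$, and flatness of the subbundle gives $\nabla P=-(1-P)\Psi P-P\Psi(1-P)$. Hence
\[
\operatorname{div}\tr(P\Psi)=-2|(1-P)\Psi P|^2 .
\]
The integral of the $1$-form $\tr(P\Psi)$ against the measure descends to $X$. By Stokes' theorem, $(1-P)\Psi P=0$ on the support.
\end{proof}

\begin{lemma}\label{irred}
If $(E,\theta)$ is stable, an invariant continuous family of subspaces $W_t\subset E_x$, $t\in\U(1)$, is zero or all of $E_x$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{measure} to Haar measure on the graph of the family, obtaining projections $P_t$. The Fourier coefficient $\int t^{-k}P_t\,dt$ is a morphism $E\to E\otimes L^k$. For $k\ne0$ these stable objects have different determinants, so it vanishes. For $k=0$ it is scalar. Thus $P_t$ is scalar.
\end{proof}

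\begin{prop}\label{density}
Let $N_0$ be a subgroup with $[\pi,\pi]\subset N_0\subset N$. For every object of $\cH_L$ the representation $\rho_1|_{N_0}$ is semisimple. For any two objects,
\[
\Hom_{N_0}(E_x,E'_x)=\bigoplus_M\Hom_{\cH_L}(E\otimes M,E'),
\]
where $M$ runs over the line bundles defined by unitary characters of $\pi/N_0$, with zero Higgs field.
\end{prop}

\begin{proof}
Let $E$ be stable. It suffices to show that $\rho_1|_{N_0}$ is semisimple, and that it has a non-zero invariant vector only if $E$ is one of the $M$.

The span, or the common kernel, of a collection of maps holomorphic in $t\in\bC^*$ has constant dimension off a closed discrete set. Every $\Gamma$-orbit accumulates in $\bC^*$. So if this dimension is $\Gamma$-invariant, it is constant and we have a holomorphic subbundle. By (\ref{conj}) this applies in turn to the following families:
\begin{itemize}
\item the algebra $A_t$ spanned by $\rho_t(N_0)$;
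\item its radical $J_t$, which is the kernel of the trace form;
\item the proper subspace $J_tE_x$;
\item the space of vectors fixed by $\rho_t(N_0)$.
\end{itemize}
Lemma \ref{irred} gives $J_tE_x=0$, which is semisimplicity. It also shows that if $\rho_1|_{N_0}$ has a non-zero invariant vector, then $\rho_t(N_0)=1$ for all $t$. Assume this.

The action on $\U(1)\times\mathbf P(E_x)$ now factors through the abelian group $\pi/N_0$, so it has an invariant probability measure. By Lemma \ref{measure}, $\tE$ contains a parallel line subbundle preserved by $\varphi$ and $\varphi^*$. The sum of all such subbundles is $\pi$-invariant, so by stability it is $\tE$. Thus $\tE=\bigoplus\tE_\alpha$, where $\tE_\alpha$ is parallel, $\varphi$ acts on it by a closed holomorphic $1$-form $\alpha$, and $\varphi^*$ acts by $\bar\alpha$. A subgroup $\pi'$ of finite index preserves each $\tE_\alpha$, and $\gamma^*\alpha=\chi(\gamma)\alpha$ for $\gamma\in\pi'$.

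The periods $b(\gamma)=\int_{\tx}^{\gamma\tx}\alpha$ form a cocycle $\pi'\to\bC_\chi$. For $|t|=1$, the map $\rho_t(\gamma)$ multiplies lengths in $\tE_\alpha$ by $\exp(2\re tb(\gamma))$. So $b$ vanishes on $[\pi',\pi']$, and $b(\gamma\gamma')=b(\gamma'\gamma)$. As $\chi|_{\pi'}\neq 1$, this forces $b=a(\chi-1)$ for a constant $a$. Then $y\mapsto a+\int_{\tx}^y\alpha$ is a holomorphic section of $L$ on $\tX/\pi'$, and so is zero. Hence $\theta=0$, and $E$ is given by an irreducible unitary representation of the abelian group $\pi/N_0$.
\end{proof}

\begin{cor}\label{traces}
If $(E,\theta)$ is stable and $\tr\rho_t(n)$ is independent of $t$ for all $n\in[\pi,\pi]$, then $(E,\theta)$ is graded.
\end{cor}

\begin{proof}
Let $\lambda\in\U(1)$ have infinite order, and let $r$ be the rank. The semisimple representations $\rho_\lambda$ and $\rho_1$ of $[\pi,\pi]$ have the same character, so they are isomorphic. By the proposition, $(E,\lambda\theta)\cong(E,\theta)\otimes M$ for some $M$. Taking determinants gives $M^r\cong\cO$. So $(E,\lambda^r\theta)\cong(E,\theta)$, and Lemma \ref{graded} applies.
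\end{proof}

\subsection{From twisted representations to twisted Higgs bundles}

\begin{proof}[Proof of Theorem \ref{main2}]
We first check that the monodromy of an object is admissible. Choose $\pi'\supset N$ of finite index so that the pull-back to $\tX/\pi'$ has as many stable summands as possible. Let $E'$ be one of them. Suppose $E'\otimes M\cong E'$ for a non-trivial unitary character $M$ of $\pi'/N$. Then $M$ has finite order, and $E'$ acquires a non-scalar endomorphism on the cover defined by its kernel. This contradicts the choice of $\pi'$.

Proposition \ref{density}, applied to $E'$ with its field multiplied by $t\in\U(1)$, now shows that $\rho_t|_N$ is irreducible on $E'$. On this summand we also have
\[
\log|\det\rho_t(\gamma)|=2\re\Big(t\int_{\tx}^{\gamma\tx}\tr\varphi\Big).
\]
So $\rho$ is admissible. Parallel transport identifies $(\cV,D)$ with the family $(\tE,D_t)$. The metric $h$ is harmonic and $\phi=t\varphi$, so (\ref{fixed}) holds.

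The functor is faithful. A morphism in $\cR_\chi$ extends to maps $f_t:\tE\to\tE'$ with $\gamma^*f_t=f_{\chi(\gamma)t}$. By Lemma \ref{parallel} they are $\nabla$-parallel and intertwine the Higgs fields. They agree at $\tx$, hence everywhere, and so descend to a morphism in $\cH_L$. Thus the functor is full.

Now let $\rho\in\cR_\chi$. By (\ref{fixed}) there is a $\pi$-equivariant automorphism $a_\lambda$ of $\cV$ which covers $(y,t)\mapsto(y,\lambda t)$, carries $D^\lambda$ to $D$, and is the identity of $V$ over $\tx$. By Lemma \ref{parallel} it preserves $\nabla$ and $t^{-1}\phi$. Being $\nabla$-parallel, the $a_\lambda$ are determined by their values over $\tx$, and so they form a continuous action of $\U(1)$. Averaging the harmonic metric under this action changes neither $\nabla$ nor $\Psi$.

The quotient of $\cV$ by $\U(1)$ is then a $\pi$-equivariant Hermitian bundle on $\tX$. It has a unitary connection $\nabla$ and a holomorphic Higgs field $\varphi=t^{-1}\phi$ with $\gamma^*\varphi=\chi(\gamma)\varphi$. Its connections $D_t$ are flat. It therefore descends to an object of $\cH_L$, whose monodromy is $\rho$.

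The objects $M\in\widehat\Gamma$ define a surjection $T\to\Hom(\widehat\Gamma,\bC^*)$, whose kernel $T'$ contains $\overline N$. By Proposition \ref{density}, $\overline N$ is pro-reductive and has the same invariants as $T'$ in every representation of $T$. A reductive subgroup is determined by its invariant tensors \cite[I, Proposition 3.1]{DMOS}, so $\overline N=T'$.

Since $\iota(n\gamma)=\iota(n)\iota(\gamma)$ for $n\in N$, the closure of $\iota(\pi)$ is the preimage of a closed subset of $\Hom(\widehat\Gamma,\bC^*)$ containing $\Gamma$. By linear independence of characters, $\Gamma$ is Zariski dense there. Hence $\iota(\pi)$ is dense in $T$.
\end{proof}

\subsection{From graded objects to representations of $G_\chi$}

The next proposition is the first assertion of Theorem \ref{main1}.

\begin{prop}\label{gchi}
If $(E,\theta)$ is graded, $\rho_1:\pi\to\GL(E_x)$ extends uniquely to a regular map $R_E$ on $G$. The functor $E\mapsto R_E$ is a tensor equivalence from the graded objects of $\cH_L$ to $\Rep(G_\chi)$.
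\end{prop}

\begin{proof}
Choose an orthogonal grading. Then $\theta$ defines an ordinary Higgs field on $V=\bigoplus V^j$, where $V^j=E^j\otimes L^j$. On $\tX$ the two objects have the same metric and the same connections $D_t$. So $V$ is a graded object of $\cH_{\cO}$. Reversing the construction shows that every graded object of $\cH_\cO$ arises in this way.

The representation $\sigma$ of $G$ attached to $V$ satisfies $\sigma(g^\lambda)=w(\lambda)\sigma(g)w(\lambda)^{-1}$. Put
\begin{equation}\label{RE}
R_E(g)=\sigma(g)\,w(\chi(g))^{-1}.
\end{equation}
The actions of $\gamma\in\pi$ on the pull-backs of $E^j$ and $V^j$ differ by $\chi(\gamma)^{-j}$, so $R_E(\gamma)=\rho_1(\gamma)$. Moreover
\[
R_E(g)R_E(g')=\sigma(g)\,\sigma\big((g')^{\chi(g)^{-1}}\big)\,w(\chi(gg'))^{-1}=R_E(g*g').
\]
As $\pi$ is Zariski dense in $G$, the extension is unique, and it is compatible with morphisms and tensor products.

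For fullness it suffices to compare invariants. The space $V_x^K$ is the fibre of $\bigoplus_kV_k$, where $V_k\subset V$ is the isotypic component of $(L^k,0)$. The subbundle $V_k$ is generated by the maps $L^k\to V$ killed by the Higgs field, so $w$ preserves it. On $V_k\cap V^j$ the group $G_\chi$ acts by $\chi^{k-j}$. The invariants are therefore the fibre of $\bigoplus_j(V_j\cap V^j)\otimes L^{-j}$, which is a trivial subobject of $E$.

Next, $\Rep(G_\chi)$ is semisimple. Indeed, $K$ is pro-reductive, and $G_\chi$ acts on $K$-invariants through an algebraic representation of $\bC^*$. So taking $G_\chi$-invariants is exact.

Finally let $R\in\Rep(G_\chi)$. It satisfies $R(gg')=R(g)R((g')^{\chi(g)})$. Let $W$ be the finite-dimensional space of functions on $G$ spanned by the left translates of the coefficients of $R$. By this identity and the surjectivity of $\chi$, it is also spanned by their $\bC^*$-translates. Thus both $G$ and $\bC^*$ act on $W^*$, by
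\[
\sigma(g)\,\mathrm{ev}_{g'}=\mathrm{ev}_{gg'},\qquad\lambda\cdot\mathrm{ev}_{g'}=\mathrm{ev}_{(g')^\lambda}.
\]
The second action shows that $g\mapsto\sigma(g^\lambda)$ is isomorphic to $\sigma$. So the Higgs bundle of $\sigma$ is graded, and comes from some graded $E\in\cH_L$.

The coefficients of $R$ lie in $W$, and are hence coefficients of $\sigma$. By (\ref{RE}) they are combinations of coefficients of the representations $\chi^jR_E=R_{E\otimes L^j}$. By semisimplicity, $R$ is a sum of direct summands of these. By fullness and Lemma \ref{graded}(b), it is in the essential image.
\end{proof}

\noindent\emph{Remark.} Formula (\ref{RE}) has two further consequences. First, $\bC^*$ fixes every isomorphism class in $\Rep(G_\chi)$. So when (iii) fails, there is no equivalence with $\cH_L$ that respects the $\bC^*$-actions either.

Secondly, let $G^{\rm gr}$ be the quotient of $G$ whose representations are the graded Higgs bundles. The action of $\bC^*$ on it is algebraic, so $(G^{\rm gr})_\chi$ is a pro-algebraic group. Every $R_E$ factors through it. When (i)--(v) hold, we therefore have $T=(G^{\rm gr})_\chi$. This is a proper quotient of $G_\chi$: since $\Gamma$ is infinite, $X$ has a holomorphic $1$-form $\alpha\ne0$, and $(\cO,\alpha)$ is not graded.

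\subsection{The monodromy for large $t$}\label{large}

We use three known results. A \emph{fibration} is a surjective holomorphic map with connected fibres from a compact K\"ahler manifold to a smooth curve. Its base is made an orbifold by giving each point the greatest common divisor of the multiplicities in its fibre.

\begin{itemize}
\item[(F1)] For a fibration $f:X\to C$, the image $N_f$ in $\pi$ of the fundamental group of a smooth fibre is the kernel of a surjection $\pi\to\pi_1^{\rm orb}(C)$. See \cite[\S4]{Cat} or \cite[\S4.1]{Dz}.
\item[(F2)] Let $Z$ be compact K\"ahler, and let $\psi$ be a character of $\pi_1(Z)$ of infinite order with $H^1(Z,\bC_\psi)\ne0$. Then $\psi$ factors through $\pi_1^{\rm orb}(B)$ for a fibration $Z\to B$. This is due to Beauville, Simpson and Campana; see \cite{Ca} and the main theorem of \cite{Dz}.
\item[(F3)] Let $g:Z\to B$ be a fibration which is smooth over a Zariski open set $B^\circ$. Then every rank one local subsystem of $R^1g_*\bC$ on $B^\circ$ has finite order.
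\end{itemize}

The last fact is due to Deligne. By \cite[Proposition 1.13]{De2}, the irreducible factors of a polarised complex variation of Hodge structure on $B^\circ$ underlie polarised variations, so those of rank one are unitary. Since $R^1g_*\bC$ is defined over $\bZ$, this applies to all Galois conjugates of the character, and its values are algebraic integers. By Kronecker's theorem they are roots of unity.

Say that $L$ is \emph{of curve type} if some positive power of it is the pull-back of a line bundle of degree zero under a holomorphic map onto a smooth curve.

\begin{lemma}\label{descent}
Let $\nu:Z\to X$ be a surjective holomorphic map of compact connected K\"ahler manifolds. If $\nu^*L$ is of curve type, so is $L$.
\end{lemma}

\begin{proof}
Let $g:Z\to B$ be the map to a curve. Let $A\subset\Pic^0(X)$ be the identity component of the preimage of $g^*\Pic^0(B)$ under $\nu^*$. It is a complex torus containing a positive power of $L$, so $A\ne0$. The Albanese map induces a map $a:X\to\widehat A$ to the dual torus, with $a^*\Pic^0(\widehat A)=A$.

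We have $\nu^*a^*H^{0,1}(\widehat A)\subset g^*H^{0,1}(B)$. By conjugation the same holds for holomorphic $1$-forms, so $a\nu$ has rank at most one. Hence $a(X)$ is a curve, and we take its normalisation.
\end{proof}

\begin{prop}\label{constant}
Suppose we are in one of the following cases.
\begin{itemize}
\item[\rm(A)] $L$ is not of curve type, $\Gamma$ is torsion-free, and $n\in[\pi,\pi]$.
\item[\rm(B)] $L=f^*L_0$ for a fibration $f:X\to C$ with $\deg L_0=0$, and $n\in N_f$.
\end{itemize}
Then for every object of $\cH_L$ the function $t\mapsto\tr\rho_t(n)$ is constant.
\end{prop}

\begin{proof}
In case (A) let $f$ be the map to a point. In both cases let $\cF=\ker df\subset T_X$, a coherent subsheaf closed under brackets. If $\cF=0$ then $n=1$, so assume $\cF\ne0$.

Let $r$ be the rank of $E$ and $q=r!$. Choose a unitary character $\psi$ with $\psi^q=\chi$, pulled back from $C$ in case (B). Then $\psi(n)=1$. Put $t=u^{-q}$. The operator $\dbar_E+u^q\varphi^*+\dbar_u$ makes the pull-back of $\tE$ into a holomorphic bundle $\cE$ on $\tX\times\bC$. It carries the flat connection
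\[
\bD=\partial_h+u^{-q}\varphi
\]
along $\tX$, with a pole at $u=0$. The action $\gamma\cdot(y,u)=(\gamma y,\psi(\gamma)u)$ lifts to $\cE$ and preserves $\bD$.

\emph{Step 1: the true order of the pole.} Take a point $y_0\in\tX$ where $f$ is a submersion, and local coordinates in which $\partial_1,\dots,\partial_e$ span $\cF$. Let $\mathfrak o$ be the localisation of $\cO_{\tX\times\bC,(y_0,0)}$ at the prime $(u)$. It is a discrete valuation ring, with valuation $v$, and the $\partial_i$ preserve it. Let $W$ be the $\mathfrak o$-lattice defined by $\cE$ in its space of germs of meromorphic sections. Write $\bD_i=\bD_{\partial_i}$.

Since $(\cE,\bD)$ depends only on $u^q$, we can apply the cyclic vector lemma \cite[II.1.3]{De1} over the field of meromorphic germs in $(y,u^q)$. For each $i\le e$ it gives a vector $s$ such that $s,\bD_is,\dots,\bD_i^{r-1}s$ is a basis and
\[
\bD_i^rs=\sum_{j=1}^rc_j\,\bD_i^{r-j}s,\qquad v(c_j)\in q\bZ\cup\{\infty\}.
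\]
So $p_i=\max(0,\max_j(-v(c_j)/j))$ is an integer. The lattice $W_i$ spanned by the $(u^{p_i}\bD_i)^ks$, $0\le k<r$, is stable under $u^{p_i}\bD_i$. If $p_i>0$, this operator acts on $W_i/uW_i$ by a companion matrix which is not nilpotent.

Let $p=\max p_i$ and $\Theta_i=u^p\bD_i$. Each $\Theta_i$ preserves the lattice $W_i$, and any two lattices are commensurable. So there is $b$ with $\Theta_i^kW\subset u^{-b}W$ for all $i$ and $k$. The $\Theta_i$ commute with each other and with $u$, so all monomials in them send $W$ into $u^{-eb}W$. Their images therefore span a lattice $W'$, stable under every $\Theta_i$.

If $p=p_i>0$, then $\Theta_i$ is not nilpotent on $W'/uW'$. Otherwise its high powers would send $W_i$ into $uW_i$.

\emph{Step 2: a global lattice.} Define $\pi$-invariant coherent subsheaves of $\cE[u^{-1}]$ as follows. Put $\cE_0=\cE$, and let $\cE_{k+1}$ be generated by $\cE_k$ and the $u^p\bD_\xi\cE_k$, for local sections $\xi$ of $\cF$. For large $k$, both $\cE_k$ and $\cE_{k+1}$ localise to $W'$. The support of $\cE_{k+1}/\cE_k$ is then a proper analytic subset of the connected manifold $\tX\times\{0\}$. So it has codimension at least two in $\tX\times\bC$.

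Sections of a reflexive sheaf extend across such sets. Hence the double dual $\cE'$ of $\cE_k$ is stable under all the $u^p\bD_\xi$, $\xi\in\cF$. It equals $\cE$ for $u\ne0$. Being reflexive, it is locally free outside a set of codimension at least three. This set lies in $\tX\times\{0\}$ and is the preimage of an analytic set $S\subset X$ of codimension at least two.

\emph{Step 3: the case $p=0$.} The element $n$ is conjugate to a loop in a smooth fibre of $f$, and we can move this loop off $S$. Along such a fibre and away from $S$, the connection $\bD$ on $\cE'$ has no pole. Since $\psi(n)=1$, the trace of the holonomy is holomorphic at $u=0$. So $\tr\rho_t(n)$ is bounded as $t\to\infty$. The same applies to $n^{-1}$, and by (\ref{real}) $\tr\rho_t(n)$ is also bounded as $t\to0$. It is therefore constant.

It remains to show that $p>0$ is impossible.

\emph{Step 4: a spectral cover.} Suppose $p>0$. The operators $\Phi(\xi)=u^p\bD_\xi \bmod u$ on $\cE'/u\cE'$ are $\cO$-linear and commute. By Step 1 they are not all nilpotent. Since $\gamma^*\Phi=\psi(\gamma)^p\Phi$, their joint eigenvalues form a multivalued section of $\cF^*\otimes M$ on $X$. Here $M$ is the flat bundle of $\psi^p$, so that $M^q=L^p$.

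By Hartogs' theorem the characteristic polynomial of $\Phi(\xi)$ extends across $S$. Let $m$ be the generic number of distinct joint eigenvalues. Remove from $X$ the set $S$, the singular fibres of $f$, and the common zeros of the functions
\[
\det\big(\tr\Phi(\xi)^{i+j}\big)_{0\le i,j<m},\qquad\xi\in\cF .
\]
This removes a proper analytic subset. Over the rest, the joint eigenvalues form an unramified covering of degree $m$. Choose a component $Z^\circ$ on which the tautological eigenvalue $\alpha$ is not identically zero.

By the Grauert--Remmert extension theorem and resolution of singularities, $Z^\circ$ is Zariski open in a compact manifold $Z$ with a projective, generically finite map $\nu:Z\to X$. Thus $Z$ is K\"ahler. The eigenvalues are locally bounded, so $\alpha$ extends to a holomorphic section of $\nu^*(\cF^*\otimes M)$ over the smooth fibres of $f$.

In case (A), $\alpha$ gives a non-zero element of $H^0(Z,\Omega^1_Z\otimes\nu^*M)$. By Hodge theory $H^1(Z,\bC_{\psi^p})\ne0$. The character $\psi^p$ has infinite order on $\pi_1(Z)$, whose image in $\pi$ has finite index. By (F2), $\nu^*L$ is of curve type. This contradicts Lemma \ref{descent}.

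\emph{Step 5: case {\rm(B)}.} Now $\alpha$ is only a form along the fibres. We show that on $Z^\circ$ it is the restriction of a closed $1$-form.

Work locally, with eigenvalues $\alpha_1,\dots,\alpha_m$ of multiplicities $r_1,\dots,r_m$. Choose coordinates such that $\partial_1\in\cF$ and the $\alpha_i(\partial_1)$ are pointwise distinct. In a suitable frame of $\cE'$ we have $u^p\bD_1=u^p\partial_1+A$, where $A_0=A|_{u=0}$ is block diagonal and its blocks have disjoint spectra. A change of frame $1+u^kP$ adds $u^k[A_0,P]$ to $A$ modulo $u^{k+1}$. So by induction on $k$, a formal change of frame makes $A$ block diagonal, with blocks $A^{(i)}$. This is the classical splitting lemma \cite{W}.

For $i\ne j$ the equation
\[
u^p\partial_1P+A^{(i)}P-PA^{(j)}=0
\]
has no non-zero solution over $\cO((u))$, as one sees from the lowest coefficient. By flatness, the off-diagonal blocks of the connection matrix in every coordinate direction satisfy this equation. So the splitting is preserved by all of $\bD$. The same argument shows that it is the only $\bD$-invariant formal splitting which lifts the generalised eigenspaces.

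The trace of the connection form of the $i$-th block is a closed $1$-form with coefficients in $\cO((u))$. A change of frame over $\cO[[u]]$ does not alter its polar part. Let $r_i\beta_i$ be its coefficient of $u^{-p}$. Then $\beta_i$ is closed and canonical, and it restricts to $\alpha_i$ on $\cF$. These forms glue to a closed $\nu^*M$-valued form $\beta$ on $Z^\circ$.

Let $g:Z\to B$ be the fibration in the Stein factorisation of $f\nu$. Then $\nu^*M=g^*M_B$, where $M_B$ is flat of infinite order. For $b$ in a Zariski open set $B^\circ$, the fibre $Z_b$ is smooth, meets $Z^\circ$, and lies over a smooth fibre of $f$. The holomorphic forms $\alpha|_{Z_b}$ define a non-zero section of $R^1g_*\bC\otimes M_B$ on $B^\circ$.

Any loop in $Z_b$ can be moved into $Z^\circ$, and then into nearby fibres within $Z^\circ$. As $\beta$ is closed, the period does not change. So the section is flat, and $M_B^{-1}$ is a local subsystem of $R^1g_*\bC$. This contradicts (F3).
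\end{proof}

\subsection{End of the proof of Theorem \ref{main1}}

Proposition \ref{gchi} gives (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) is clear.

\emph{(ii)$\Rightarrow$(iii).} A surjection of reductive groups maps the connected centre onto the connected centre. Also, points lift along projective limits of surjections of tori, since $\bC^*$ is divisible. So $\chi$ maps the centre of $G$ onto $\bC^*$, and conjugation by any $\gamma\in\pi$ is an inner automorphism of $K$. If $\rho_1|_N$ extends to $K$, then (\ref{conj}) gives
\[
\tr\rho_1(n)=\tr\rho_1(\gamma n\gamma^{-1})=\tr\rho_{\chi(\gamma)}(n).
\]
The holomorphic function $\tr\rho_t(n)$ is thus constant on $\Gamma$, and hence constant. By Corollary \ref{traces} all stable objects are graded, and so all objects are.

\emph{(iii)$\Rightarrow$(v) and (iv)$\Rightarrow$(v).} Suppose that a finite \'etale cover $\nu:X'\to X$ carries a non-zero $\alpha\in H^0(X',L\otimes\Omega^1)$. Then $\nu_*(\cO,\alpha)$ is an object of $\cH_L$ whose field is not nilpotent, so (iii) fails. Also $H^1(X',\bC_\chi)\ne0$, so (iv) fails. If (v) fails, such an $\alpha$ exists by the Riemann--Roch theorem on the curve.

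\emph{(v)$\Rightarrow$(iii).} Condition (v) passes to finite \'etale covers, and by Lemma \ref{graded} it suffices to prove (iii) on one of them.

If $L$ is not of curve type, pass to a cover on which $\Gamma$ is torsion-free. By Lemma \ref{descent} we are in case (A) of Proposition \ref{constant}, and Corollary \ref{traces} gives (iii).

If $L$ is of curve type, then, Jacobians being divisible, $L$ differs from a pull-back from the curve by a bundle of finite order. After passing to a cover and taking the Stein factorisation, we have $L=f^*L_0$ for a fibration $f:X\to C$. The genus of $C$ is positive because $L$ has infinite order, so by (v) it is one.

Suppose $f$ had a multiple fibre. Then the orbifold $C$ would be hyperbolic, and would have a finite orbifold cover by a curve $C'$ of genus at least two. By (F1), $f$ would lift to a map from a finite \'etale cover of $X$ onto $C'$, against (v). Hence $\pi/N_f\cong\bZ^2$ and $[\pi,\pi]\subset N_f$. Case (B) of Proposition \ref{constant} and Corollary \ref{traces} give (iii).

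\emph{(v)$\Rightarrow$(iv).} Condition (v) is the same for $L$ and $L^{-1}$, so (iii) holds for both. As shown above, $H^0(X',L^{\pm1}\otimes\Omega^1)$ then vanishes on every finite \'etale cover $X'$. The Hodge decomposition
\[
H^1(X',\bC_\chi)=H^0(X',L\otimes\Omega^1)\oplus\overline{H^0(X',L^{-1}\otimes\Omega^1)}
\]
gives (iv). \qed

\end{document}
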